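\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\chib}{\chi_{\mathrm{big}}}

\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}

\begin{document}

\title{Chromatic Number of Range Capturing Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a convex body in the plane. Every finite point set can be colored with four colors so that no homothet of $S$ containing two or more points is monochromatic. Keszegh and P\'alv\"olgyi conjectured that three colors suffice when only homothets with many points are considered, and they proved this for polygons. Dam\'asdi and P\'alv\"olgyi showed that it fails for discs.

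We prove that the conjecture does hold for a large class of curved shapes. If $S$ is a convex corner, for instance a circular sector of angle at most $\pi/2$, then three colors suffice for all homothets with at least $1210$ points, whatever the curved side of $S$ looks like. Unless $S$ is a polygon, two colors do not suffice.

In the other direction, four colors are needed for every uniformity unless, with finitely many exceptions, one of any two parallel supporting lines of $S$ rests on one of finitely many corners. In particular, three colors suffice for a centrally symmetric body if and only if it is a polygon.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a \emph{convex body}, that is, a compact convex set in the plane with non-empty interior, and $X$ is a finite set of points. An {\bf $S$-range}, or just \emph{range}, is a set $\lambda S+t$ with $\lambda>0$ and $t\in\mathbb{R}^2$. A set $Y\subseteq X$ is \emph{captured} if $Y=X\cap Q$ for some range $Q$. Following Axenovich and Ueckerdt~\cite{AU}, we write $\cH(X,S,k)$ for the hypergraph on $X$ whose hyperedges are the captured $k$-element sets.

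It is shown in~\cite{AU} that $\cH(X,S,k)$ has at most $(2k-1)|X|$ hyperedges, for every $S$. Much of the interest in these hypergraphs comes from coloring and covering problems, see the survey~\cite{survey}, and there the shape of $S$ matters. Let $\chi(S,k)$ be the maximum chromatic number of $\cH(X,S,k)$ over all $X$. The {\bf big chromatic number} $\chib(S)$ is the least $c$ for which there is an $m$ such that every $X$ has a $c$-coloring with no monochromatic captured set of size at least $m$.

For $k=2$ and points in general position, $\cH(X,S,k)$ is the planar Delaunay graph of Chew and Drysdale~\cite{CD}. The Four Color Theorem then gives $\chi(S,k)\le 4$ for all $k\geq 2$ and $\chib(S)\in\{2,3,4\}$. The question is which bodies have which value.

\subsection{Related work.}
Two colors suffice for triangles, by a theorem of Keszegh and P\'alv\"olgyi~\cite{KP12}, and for parallelograms, by a theorem of Ackerman, Keszegh and Vizer~\cite{AKV}. Pach, Tardos and T\'oth~\cite{PTT} showed that they do not suffice for discs. Keszegh and P\'alv\"olgyi conjectured that three colors are always enough, and proved the following.

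\begin{theorem}[Keszegh and P\'alv\"olgyi~\cite{KP19}]\label{thm:KP}
If $S$ is a convex polygon, then $\chib(S)\le 3$.
\end{theorem}

The conjecture was refuted by Dam\'asdi and P\'alv\"olgyi.

\begin{theorem}[Dam\'asdi and P\'alv\"olgyi~\cite{DP}]
If $S$ is a disc, then $\chib(S)=4$.
\end{theorem}

They extend their construction to bodies that are strictly convex near the points of tangency of two parallel supporting lines. Circular sectors are covered by neither result. To our knowledge, three colors were not known to suffice for any convex body other than a polygon, and no convex body was known to have big chromatic number exactly~$3$.

\subsection{Our results.}
A {\bf convex corner} is a convex body $S\subseteq\mathbb{R}^2_{\ge0}$ such that $w\in S$ and $0\le v\le w$ (coordinatewise) imply $v\in S$. So $S$ is bounded by two segments on the axes and an arbitrary concave non-increasing curve. We use the same name for affine images of such bodies.

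\begin{theorem}\label{thm:three}
Let $S$ be a convex corner. Every finite point set has a $3$-coloring in which no captured set of $1210$ or more points is monochromatic. If $S$ is not a polygon, then $\chib(S)=3$.
\end{theorem}

The threshold does not depend on $S$. A circular sector of angle $\theta\le\pi/2$ is a convex corner: in the basis formed by its two radii it is given by $\xi,\eta\ge0$ and $\xi^2+\eta^2+2\xi\eta\cos\theta\le1$. Thus the quarter disc has big chromatic number~$3$, and all three values $2$, $3$, $4$ occur.

In a convex corner, the whole curved side lies opposite to a single vertex. Our second theorem says that some feature of this kind is necessary. Call $S$ {\bf cornered} if the circle of unit vectors can be cut at finitely many points into open arcs $I$ such that, for each $I$, the supporting lines with outer normal in $I$ are concurrent, or those with outer normal in $-I$ are concurrent.

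\begin{theorem}\label{thm:four}
If $S$ is not cornered, then $\chi(S,k)=4$ for every $k\ge2$.
\end{theorem}

No strict convexity is assumed, and the construction uses only finitely many supporting lines of $S$. For unit balls of normed planes this decides completely when three colors suffice.

\begin{corollary}\label{cor:symmetric}
A centrally symmetric convex body $S$ has $\chib(S)\le3$ if and only if it is a polygon. Moreover, for $k\ge2$, every centrally symmetric polygon $S$ with at least $6(16k^k)^k$ sides has $\chi(S,k)=4$.
\end{corollary}

These results fall short of a classification of all convex bodies. Some cornered bodies, such as the half-disc, remain open.

Section~\ref{sec:tools} collects three general lemmas. Section~\ref{sec:lower} contains the constructions behind the lower bounds, and Section~\ref{sec:corners} analyzes the sets captured by a convex corner. The theorems are proved in Section~\ref{sec:proofs}.

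\section{Crossing, shrinking and smooth normals}\label{sec:tools}

The lemmas of this section are elementary, and the first two are standard in the study of pseudodiscs. Their proofs are in the Appendix.

\begin{lemma}\label{lem:cross}
Let $Q,Q'$ be ranges, $p,q\in Q\setminus Q'$ and $p',q'\in Q'\setminus Q$. Then the segments $pq$ and $p'q'$ are disjoint.
\end{lemma}

We say that $X$ is in {\bf general position} if no three of its points are collinear and no line through two of them is parallel to a coordinate axis or to a segment in $\partial S$. After a slight dilation, a capturing range has no point of $X$ on its boundary. So all captured sets remain captured when $X$ is perturbed slightly. Since $\partial S$ contains segments of only countably many directions, we may assume general position when proving upper bounds.

\begin{lemma}\label{lem:shrink}
Let $X$ be in general position, let $Y\subseteq X$ be captured and let $p\in Y$. Then the points of $Y\setminus\{p\}$ can be deleted one at a time so that all intermediate sets are captured.
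\end{lemma}

By these two lemmas, the captured pairs form a plane graph, and every captured set with at least two points contains one of its edges. This is the bound $\chi(S,k)\le4$ mentioned above.

A point of $\partial S$ is \emph{smooth} if it lies on only one supporting line. Let $N$ be the set of outer unit normals of $S$ at smooth points. A closed arc of unit vectors, possibly a single vector, is {\bf rich} if it meets both $N$ and $-N$.

\begin{lemma}\label{lem:normals}
If $S$ is not a polygon, then $N$ is infinite. If $S$ is not cornered, then some arc of length $\pi/3$ contains infinitely many pairwise disjoint rich arcs.
\end{lemma}

\section{Hypergraphs that need three or four colors}\label{sec:lower}

Fix $k\ge2$. Consider the forest with $k$ roots and $k$ levels in which every vertex above the last level has $k$ children. It has $M=k+k^2+\dots+k^k\le2k^k$ vertices. The \emph{tree hypergraph} $\cT$ of~\cite{PTT} has as hyperedges all root-to-leaf paths and all sibling sets, where the roots also count as a sibling set. It is $k$-uniform. It is not $2$-colorable: if every sibling set contains a red vertex, then some path is entirely red.

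We first realize $\cT$ along $\partial S$ and then stack copies of it. The stacking operation and the vertex order used below come from~\cite{AKP,DP}, and the idea of realizing $\cT$ by perturbations of a single range comes from~\cite{DP}. What is new is that the perturbation is linearized and that the stacked paths are cut off by halfplanes. This is why no strict convexity is needed.

\subsection{The tree hypergraph.}

\begin{proposition}\label{prop:tree}
Let $p_1,\dots,p_M$ be smooth points of $\partial S$ with distinct normals, and let $\delta>0$. Then there are points $q_i$ with $|q_i-p_i|<\delta$ and a copy of $\cT$ on $\{q_1,\dots,q_M\}$ whose hyperedges are captured by ranges contained in the $\delta$-neighborhood of $S$.
\end{proposition}

\begin{proof}
Put the origin in the interior of $S$, and let $\gamma(v)=\inf\{\lambda>0: v\in\lambda S\}$. The convex function $\gamma$ is differentiable at each $p_i$. Its gradient $w_i$ satisfies $w_i\cdot p_i=1$, and $w_j\cdot p_i<1$ for $j\ne i$. So $w_1,\dots,w_M$ are the vertices of a convex polygon, and we number them in cyclic order. For every set of consecutive indices there is an affine function that is positive at those $w_i$ and negative at the others.

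Given numbers $h_1,\dots,h_M$, say that an affine function $f$ \emph{selects} an index set $A$ if $f(w_i)>h_i$ for $i\in A$ and $f(w_i)<h_i$ for $i\notin A$. Let $q_i=(1+\varepsilon h_i)p_i$, and associate with $f(w)=\lambda+t\cdot w$ the range $(1+\varepsilon\lambda)S+\varepsilon t$. This range contains $q_i$ if and only if $\gamma(q_i-\varepsilon t)\le1+\varepsilon\lambda$, and
\[
\gamma(q_i-\varepsilon t)=1+\varepsilon(h_i-t\cdot w_i)+o(\varepsilon).
\]
For small $\varepsilon>0$ it therefore captures the set selected by $f$. It remains to find heights $h_i$ such that every hyperedge of $\cT$ is selected by some $f$.

Order the forest recursively. If its roots are $c_1,\dots,c_k$ and $D_j$ is the forest of proper descendants of $c_j$, use the order $c_1,\dots,c_k,D_k,\dots,D_1$. Identify the vertices with $1,\dots,M$ in this order. Sibling sets are consecutive, so for any heights they are selected by large multiples of suitable affine functions.

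For the paths we use induction on the number of levels. Suppose that each $D_j$ has heights $h'_i$ such that each of its root-to-leaf paths is selected within $D_j$ by some affine function $f'$. (If $D_j$ is empty, take the empty path and $f'=0$.) Let $G_j=\{c_j\}\cup D_j$. The set $G_{j+1}\cup\dots\cup G_k$ is consecutive. So there is an affine function $\ell_j$ that is at least $2$ on it and at most $-2$ on $G_1\cup\dots\cup G_j$. Put $g_j=\ell_1+\dots+\ell_{j-1}$. Then
\[
g_j(w_i)\ge g_l(w_i)+2\qquad\text{for all } i\in G_j \text{ and } l\ne j.
\]
For a small $\vartheta>0$, let $h_i=g_j(w_i)-1$ if $i=c_j$, and $h_i=g_j(w_i)+\vartheta h'_i$ if $i\in D_j$. The function $g_j+\vartheta f'$ exceeds the height at $c_j$, selects the same subset of $D_j$ as $f'$, and is below the heights on every other $G_l$. So it selects the path of $f'$ extended by $c_j$.
\end{proof}

\subsection{Stacking tree hypergraphs.}

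\begin{proposition}\label{prop:stack}
Let $j\ge0$, and let $I$ be a closed arc of length at most $\pi/3$ that contains $(8M)^j$ pairwise disjoint rich arcs. Then there are a finite set $X$, a finite family $\cB$ of ranges and a finite family $\cP$ of open halfplanes with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every range in $\cB$ contains exactly $k$ points of $X$.
\item Every halfplane in $\cP$ has the form $\{v:u\cdot v>c\}$ with $u\in I\cap(-N)$, contains exactly $j$ points of $X$, and has no point of $X$ on its boundary.
\item If $X$ is colored red, green and blue so that no range in $\cB$ is monochromatic, then some halfplane in $\cP$ contains only red points of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j=0$, let $X$ and $\cB$ be empty and let $\cP$ consist of one halfplane. Now let $j\ge1$ and $r=(8M)^{j-1}$.

Since $2M(2r+2)\le8Mr$, we can choose $u_1,\dots,u_{2M}\in N$ in this order along $I$, with $2r+1$ of the rich arcs lying strictly between any two consecutive ones. Let $p_i$ be a smooth point with normal $u_i$. Among these $2M$ points, $p_i$ is the unique maximizer of $v\mapsto u_i\cdot v$. As $u$ moves from $u_i$ to $u_{i+1}$, the unique maximizer changes from $p_i$ to $p_{i+1}$ at a single direction. At least $r$ of the rich arcs between $u_i$ and $u_{i+1}$ lie strictly on one side of that direction. We assign them to the corresponding point.

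There are $2M-1$ such gaps, and each point is adjacent to at most two of them. So at least $M$ points receive $r$ arcs. Keep $M$ of these points and rename them $p_1,\dots,p_M$, with normals $u_1,\dots,u_M$. For each $i$ we now have a closed arc $J_i\subseteq I$ with $u_i\notin J_i$ that contains $r$ disjoint rich arcs, such that $p_i$ is the unique maximizer for all $u\in J_i$.

Choose a vector $d_i$, perpendicular to a direction strictly between $u_i$ and $J_i$, with $u_i\cdot d_i>0$ and $u\cdot d_i<0$ for all $u\in J_i$. For small $\delta>0$, the points $z_i=p_i+\delta d_i$ lie outside $S$ and satisfy
\begin{equation}\label{eq:ports}
u\cdot p_i>u\cdot z_i>\max_{l\ne i}\max\{u\cdot p_l,\;u\cdot z_l\}\qquad\text{for all }u\in J_i.
\end{equation}
Apply Proposition~\ref{prop:tree} with a perturbation so small that \eqref{eq:ports} still holds with the points $q_i$ in place of the $p_i$, and that the ranges realizing $\cT$ miss all $z_i$.

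By induction there is a configuration $(X_i,\cB_i,\cP_i)$ for the arc $J_i$ and the parameter $j-1$. Apply to it a homothety with center $z_i$ and a tiny ratio. Then its points and ranges lie in a tiny disc around $z_i$, and the boundary lines of its halfplanes meet this disc. Let $X$ consist of $q_1,\dots,q_M$ and all $X_i$. Let $\cB$ consist of the ranges realizing $\cT$ and all $\cB_i$, and let $\cP$ be the union of the $\cP_i$.

If the discs are small enough, no range gains a point, which gives~(i). By \eqref{eq:ports}, each halfplane in $\cP_i$ gains exactly the point $q_i$, which gives~(ii). For~(iii), some $q_i$ is red because $\cT$ is not $2$-colorable. By induction some halfplane in $\cP_i$ contains only red points of $X_i$, and hence only red points of $X$.
\end{proof}

\section{Sets captured by a convex corner}\label{sec:corners}

In this section $S\subseteq\mathbb{R}^2_{\geq0}$ is a convex corner in its standard position, and $X$ is in general position. We write $\xi(p),\eta(p)$ for the coordinates of $p$, and $p<q$ if both coordinates of $p$ are smaller than those of $q$. A \emph{chain} is a set of pairwise comparable points. Of two incomparable points, one lies northwest (NW) and the other southeast (SE) of the other. Every range $Q$ has the following two properties.
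\begin{enumerate}[label=(\Alph*)]
\item\label{meet} If $p,q\in Q$, then their coordinatewise minimum $p\wedge q$ lies in $Q$.
\item\label{box} If $p,q\in Q$ and $p\le q$, then the box $[p,q]=\{v:p\le v\le q\}$ lies in $Q$.
\end{enumerate}
``By symmetry'' refers to the reflection that exchanges $\xi$ and $\eta$.

The plan is as follows. Three colors suffice for all ranges that contain an incomparable pair. The remaining ranges capture chains, and we break the long chains by setting aside some of their points. The main difficulty is to ensure that no other range loses too many points in this way.

\subsection{Incomparable pairs.}

\begin{proposition}\label{prop:pairs}
Every finite set $Z$ in general position has a $3$-coloring in which every range that contains two incomparable points of $Z$ contains two points of different colors.
\end{proposition}

\begin{proof}
Join two incomparable points $p,q\in Z$ by a segment if some range, a \emph{witness}, contains both and contains no further point of $Z$ that is incomparable with $p$ or with $q$. Call this graph $G$.

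Every captured subset of $Z$ with an incomparable pair contains an edge of $G$. Indeed, take an inclusion-minimal captured subset of it that has an incomparable pair $p,q$. If a third point of this subset were incomparable with $p$, say, then by Lemma~\ref{lem:shrink} we could delete one point other than $p$ and still have an incomparable pair. So it suffices to show that $G$ is $2$-degenerate.

No two edges cross. Suppose that $pq$ and $p'q'$ do, where $p$ and $p'$ are the NW ends. Then $p$ is incomparable with $q'$, and $q$ with $p'$. So the witness of either edge misses both ends of the other, contradicting Lemma~\ref{lem:cross}. Furthermore, for an edge $pq$, the triangle with vertices $p$, $q$, $p\wedge q$ lies in the witness by~\ref{meet}. Its interior points are incomparable with $p$, so it contains no further point of $Z$.

Suppose that a subgraph $G'$ has minimum degree at least $3$. Then each vertex $v$ has at least two edges of $G'$ on one side, left or right. Fix such a side, and let $f(v)$ be the other end of the topmost edge on that side.

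\begin{claim}
If $w=f(v)$, then $vw$ is the bottommost edge of $G'$ at $w$ on the side of $v$.
\end{claim}

\begin{claimproof}
By symmetry let $w$ be SE of $v$. The vertex $v$ has another edge to the right, which runs below $vw$. This edge enters the empty triangle $v,w,v\wedge w$, so it reaches the side opposite to $v$. An edge leaving $w$ to the left below $vw$ would likewise reach the side opposite to $w$. These two edges would cross.
\end{claimproof}

By the claim, $f(f(v))\ne v$. So iterating $f$ yields a directed cycle of length at least $3$, which is a simple polygon. By the claim again, at both its leftmost and its rightmost vertex the incoming edge lies below the outgoing edge. The first of these facts says that the polygon is traversed clockwise, the second that it is traversed counterclockwise. This contradiction completes the proof.
\end{proof}

\subsection{Windows and guards.}

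A {\bf window} consists of four points $x<y<y'<z$ of $X$ that lie in a range $B$ whose other points of $X$ are incomparable with all four. We call $B$ a \emph{witness} and $y,y'$ the \emph{centers} of the window. By~\ref{box}, the box $[x,z]$ contains no further point of $X$. A point is \emph{left} of the window if it is NW of $x$ or of $z$, and \emph{right} of the window if it is SE of $x$ or of $z$. Note that
\begin{equation}\label{eq:side}
\text{a point NW of a center is not right, and a point SE of a center is not left.}
\end{equation}

A range $Q$ \emph{pierces} the window if it contains a center but contains neither of the sets $\{x,y\}$ and $\{y',z\}$. By~\ref{box}, such a range contains no point $v\le x$ and no point $v\ge z$. Hence every point of $Q\cap X$ other than the centers is left or right of the window.

A window is \emph{free} if its four points form a captured set. A \emph{right guard} of a window is a point $h\in X$, SE of all four points, such that every piercing range that contains a point of $X$ right of the window also contains $h$. Left guards are defined symmetrically. A {\bf gadget} is a free window, or a window together with one guard. A range {\bf evades} a gadget if it pierces the window and does not contain the guard, if there is one.

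\begin{lemma}\label{lem:oneside}
If $Q$ evades a gadget, then the points of $Q\cap X$ other than the centers are all left or all right of the window.
\end{lemma}

\begin{proof}
If there is a guard, this holds by definition. So let the window be free, and suppose that $u,v\in Q\cap X$ are left and right of it, respectively. Extend the segment $xz$ by rays in direction $(-1,-1)$ from $x$ and in direction $(1,1)$ from $z$. All points of this curve are comparable with both $x$ and $z$, and the curve separates $u$ from $v$. The segment $uv$ lies in $Q$, so it misses the two rays and therefore meets $xz$. This contradicts Lemma~\ref{lem:cross}, applied to $Q$ and a range capturing the window.
\end{proof}

\begin{proposition}\label{prop:two}
Among gadgets with pairwise disjoint sets of centers, a range evades at most two.
\end{proposition}

\begin{proof}
Suppose that $Q$ evades three. By Lemma~\ref{lem:oneside} and symmetry, for two of them all non-center points of $Q\cap X$ are left of the window. For $i=1,2$, let $x_i$ and $z_i$ be the ends of these two windows, let $B_i$ be a witness, and let $c_i$ be a center lying in $Q$. Then $c_2$ is left of the first window and $c_1$ is left of the second.

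By \eqref{eq:side}, $c_1$ and $c_2$ are comparable, say $c_1<c_2$. As $x_1<c_2$, the point $c_2$ is NW of $z_1$. As $c_1<z_2$, the point $c_1$ is NW of $x_2$. Thus
\[
\xi(c_1)<\xi(x_2)<\xi(c_2)<\xi(z_1)\qquad\text{and}\qquad
\eta(x_2)<\eta(c_1)<\eta(z_1)<\eta(c_2).
\]
So the segments $c_1z_1$ and $x_2c_2$ cross.

Every point of $B_i\cap X$ is comparable with all four points of window $i$ or with none of them. But each of $x_2,c_2$ is comparable with exactly one of $c_1,z_1$, and vice versa. Hence $c_1,z_1\in B_1\setminus B_2$ and $x_2,c_2\in B_2\setminus B_1$, contradicting Lemma~\ref{lem:cross}.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $Y=C\mathbin{\dot\cup}E$ be captured, where $C$ is a chain, $|C|\ge1206$ and $|E|\le4$. Then $C$ contains a window that is free or has a guard in $E$.
\end{proposition}

\begin{proof}
The horizontal and vertical lines through the points of $E$ cut $C$ into at most $9$ intervals. So there is an interval $W$ of $134$ consecutive points of $C$ such that each point of $E$ is smaller than all of $W$, larger than all of $W$, NW of all of $W$, or SE of all of $W$. Omit the first and the last point of $W$, and split the rest into consecutive quadruples $W_1,\dots,W_{33}$.

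By~\ref{box}, every captured set meets $C$ in an interval. Apply Lemma~\ref{lem:shrink} twice. First keep the smallest point of $W_j$ and delete points until all points of $C$ above $W_j$ are gone. Then keep the largest point of $W_j$ and delete points until all points of $C$ below $W_j$ are gone. This gives a captured set $Y_j\subseteq Y$ with $Y_j\cap C=W_j$.

A point of $Y_j\cap E$ that is comparable with the points of $W$ would force the first or the last point of $W$ into $Y_j$, by~\ref{box}. So each $W_j$ is a window. If some $Y_j$ misses $E$, then $W_j$ is free and we are done.

Otherwise, for each odd $j$ pick $p_j\in W_j$. Lemma~\ref{lem:shrink} gives a point $h_j\in E$ and a range $D_j$ with
\[
\{p_j,h_j\}\subseteq D_j\cap X\subseteq W_j\cup\{h_j\}.
\]
Five of the $17$ odd indices have the same point $h=h_j$. By symmetry let $h$ be SE of $W$.

For two consecutive points $p<q$ among the five corresponding points $p_j$, let $K$ be the convex hull of $[p,q]\cup\{h\}$. This is the quadrilateral with vertices $p$, $h$, $q$ and $(\xi(p),\eta(q))$. Seen from $h$, an increasing sequence of points NW of $h$ turns monotonically. So $K$ lies in the angle at $h$ spanned by $p$ and $q$, and the four angles obtained in this way have disjoint interiors. Hence we can choose $p,q$ so that $K$ contains none of the at most three points of $E\setminus\{h\}$. Since $K$ lies in a range capturing $Y$, we get $K\cap X\subseteq C\cup\{h\}$.

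Take a window $W_i$ with $i$ even that lies between $p$ and $q$. We show that $h$ is a right guard of it. Suppose that a piercing range $Q$ contains a center $c$ and a point $u\in X$ right of $W_i$, but not $h$. Then $u\notin C\cup\{h\}$, so $u\notin K$, whereas $c$ lies in the interior of $K$. Both $c$ and $u$ have $\xi>\xi(p)$ and $\eta<\eta(q)$. So the segment $cu$ leaves $K$ through $ph$ or through $qh$.

Say it meets $ph$, where $p=p_j$; the other case is the same. Since $Q$ pierces $W_i$, we have $p\notin Q$. Thus $p,h\in D_j\setminus Q$ and $c,u\in Q\setminus D_j$, contradicting Lemma~\ref{lem:cross}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:four}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume the setting of Section~\ref{sec:corners}. We remove points from $X$ in steps. Windows and guards are always understood with respect to the original set $X$. A gadget is \emph{available} if neither its four points nor its guard have been removed. As long as some gadget is available, choose one by the first of the following rules that applies, and remove its two centers.
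\begin{enumerate}[label=(R\arabic*)]
\item Choose an available gadget with a right guard $h$ such that $\xi(h)$ is minimal.
\item Choose an available gadget with a left guard $h$ such that $\eta(h)$ is minimal.
\item Choose an available free window.
\end{enumerate}

Let $Z$ be the set that remains at the end, and color it by Proposition~\ref{prop:pairs}. Then go through the chosen gadgets in reverse order. When we reach a gadget with window $x<y<y'<z$, the points $x$ and $z$ and the guard are already colored. Give $y$ a color different from those of $x$ and the guard. Give $y'$ a color different from those of $z$ and the guard.

Suppose that a range $Q$ with $|Q\cap X|\ge1210$ is monochromatic. By the way the centers were colored, $Q$ evades every chosen gadget that has a center in $Q$. By Proposition~\ref{prop:two}, the set $E=Q\cap(X\setminus Z)$ has at most four points. By Proposition~\ref{prop:pairs}, the set $C=Q\cap Z$ is a chain, and $|C|\ge1206$.

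Proposition~\ref{prop:exist} gives a gadget $\Gamma$ whose window lies in $C$ and is free or has its guard in $E$. A free window in $C$ would still be available at the end, so $\Gamma$ has a guard $h\in E$. Consider the step in which $h$ was removed, as a center of a gadget $\Gamma'$. In that step $\Gamma$ was available, so $\Gamma'$ was chosen by (R1) or (R2) and has a guard $h'$. Recall that $Q$ evades $\Gamma'$.

\smallskip
\noindent\textit{Case 1: $h$ is a right guard of $\Gamma$.}
Then $\Gamma'$ was chosen by (R1). So $h'$ is SE of the center $h$, which contradicts the minimality of $\xi(h')$.

\smallskip
\noindent\textit{Case 2: $h$ is a left guard of $\Gamma$.}
The four points of the window of $\Gamma$ lie in $Q$ and are SE of $h$. By \eqref{eq:side} they are right of the window of $\Gamma'$. Since $Q$ evades $\Gamma'$, the point $h'$ is not a right guard. So $\Gamma'$ was chosen by (R2), and $h'$ is NW of $h$. This contradicts the minimality of $\eta(h')$.

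\smallskip
Hence no such $Q$ exists. Finally, if $S$ is not a polygon, then by Lemma~\ref{lem:normals} and Proposition~\ref{prop:tree} we have $\chi(S,k)\ge3$ for all $k\ge2$, and so $\chib(S)=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four} and Corollary~\ref{cor:symmetric}]
Suppose that an arc of length $\pi/3$ contains $(8M)^k$ pairwise disjoint rich arcs. Take $X$, $\cB$ and $\cP$ from Proposition~\ref{prop:stack} with $j=k$.

Consider a halfplane $\{v:u\cdot v>c\}$ in $\cP$. Let $z$ be a point on its boundary, and let $p$ be a smooth point of $\partial S$ with outer normal $-u$. The ranges $z+\lambda(S-p)$ lie in the closed halfplane, and they exhaust the open one as $\lambda\to\infty$. So the $k$ points of $X$ in this halfplane form a hyperedge of $\cH(X,S,k)$. By~(iii), this hypergraph is not $3$-colorable, and thus $\chi(S,k)=4$.

If $S$ is not cornered, such an arc exists for every $k$ by Lemma~\ref{lem:normals}. This proves Theorem~\ref{thm:four}.

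If $S$ is centrally symmetric and cornered, then the supporting lines are concurrent on each of the finitely many arcs, so $S$ is a polygon. Together with Theorem~\ref{thm:KP}, this gives the first part of the corollary. For a centrally symmetric polygon, the normal of each side is by itself a rich arc. One sixth of these normals lie in some arc of length $\pi/3$, and $(8M)^k\le(16k^k)^k$. This gives the second part.
\end{proof}

\section{Conclusions and remarks}

A curved piece of boundary always forces a third color, but it does not by itself force a fourth. We have shown that the fourth color is needed when the normals at smooth points of $S$ and of $-S$ interleave arbitrarily often, and that it is not needed for convex corners.

The two results also show that the threshold in Theorem~\ref{thm:KP} is not governed by the number of sides alone. It is at most $1210$ for every polygonal convex corner, while by Corollary~\ref{cor:symmetric} it is $\Omega(\sqrt{\log n/\log\log n})$ for every centrally symmetric $n$-gon. We made no attempt to optimize either bound.

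Property~\ref{box} is essential for Proposition~\ref{prop:two}. If $\partial S$ also has a curved piece of positive slope, then one range can pierce many windows placed side by side along that piece, and our argument breaks down. The simplest such case is the following.

\begin{problem}
Do three colors suffice for homothets of a half-disc with sufficiently many points? More generally, which cornered bodies $S$ have $\chib(S)\le3$?
\end{problem}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Without loss of generality $Q'=\lambda Q+t$ with $\lambda\ge1$. Write $s_Q(u)=\max_{v\in Q}u\cdot v$. The function
\[
F(u)=s_{Q'}(u)-s_Q(u)=(\lambda-1)s_Q(u)+t\cdot u
\]
is convex and positively homogeneous. So $\{u:F(u)<0\}$ is a convex cone that does not contain the origin.

Suppose that the two segments meet. No end of one lies on the other, so $p,p',q,q'$ are the vertices of a convex quadrilateral in this order, and its diagonals meet in a point $o\in Q\cap Q'$. Since $p\notin Q'$, there is a unit vector $u_p$ with $u_p\cdot p>s_{Q'}(u_p)$. Then $F(u_p)<0$. Moreover, $p$ is the unique vertex maximizing $v\mapsto u_p\cdot v$, because $p',q',o\in Q'$.

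In the same way we get $u_q$ with $F(u_q)<0$, and $u_{p'},u_{q'}$ at which $F$ is positive. The vectors $u_p,u_{p'},u_q,u_{q'}$ occur in this cyclic order. But the convex cone $\{F<0\}$ contains one of the two arcs between $u_p$ and $u_q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Let $Q$ capture $Y$, with $Y$ in its interior. The same then holds for $Q+\tau$ for all small vectors $\tau$. For $q\in Y\setminus\{p\}$, let $\mu_\tau(q)\in(0,1)$ be the least $\mu$ with $q\in p+\mu(Q+\tau-p)$. It depends continuously on $\tau$. If these numbers are distinct, then decreasing $\mu$ from $1$ to $0$ deletes the points one at a time.

So it suffices to show that for $q\ne q'$ the open set of those $\tau$ with $\mu_\tau(q)\ne\mu_\tau(q')$ is dense. If both values equal $\mu$, then $q$ and $q'$ lie on the boundary of $R=p+\mu(Q+\tau-p)$. By general position, the open segment $qq'$ lies in the interior of $R$. Adding a small positive multiple of $q'-q$ to $\tau$ translates $R$ so that $q'$ becomes an interior point and $q$ an exterior point. This separates the two values.
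\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normals}]
First, if an open arc $I$ of length less than $\pi$ misses $N$, then all supporting lines with outer normal in $I$ touch $S$ in one and the same point. Otherwise two distinct touching points would bound an arc of $\partial S$ whose inner points have all their normals in $I$. Since all but countably many boundary points are smooth, $I$ would meet $N$. In particular, if $N$ is finite, then $S$ is a polygon.

Suppose that every unit vector is the end of a short open arc on each of its two sides that misses $N$ or misses $-N$. By compactness, finitely many such arcs cover the circle up to finitely many points. So $S$ is cornered.

Hence, if $S$ is not cornered, there is a unit vector $u$ such that both $N$ and $-N$ accumulate at $u$ from the same side. Pick a pair of vectors from $N$ and $-N$ on that side, then a pair strictly closer to $u$, and so on. The closed arcs spanned by these pairs are rich and pairwise disjoint.
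\end{proof}

\end{document}
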